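\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gtwo}{\mathsf{G}_2}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title[Affine groups]{Rationality of linear quotients by affine groups in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

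\begin{abstract}
Let $G=\SL_n(\CC)\ltimes\CC^n$. We prove that $V/G$ is rational for every indecomposable representation $V$ on which the translations act nontrivially (Theorem \ref{tA}). This was known for generically free $V$ of sufficiently large dimension. We also prove rationality for every generically free $V$, decomposable or not, outside the family $\CC^{n+1}\oplus W\oplus\CC^k$ with $W$ irreducible and $k\le n-2$ (Theorem \ref{tB}).
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite dimensional representation of the special affine group $G=\SL_n(\CC)\ltimes\CC^n$. Bogomolov, B\"ohning and Graf von Bothmer proved that $V/G$ is rational if $V$ is indecomposable, generically free and of dimension at least an unspecified constant $k(n)$ \cite[Theorem 6.1]{BBB11}. In \cite{BBB12} they studied restrictions to $G$ of representations of $\SL_{n+1}$. They deduced that $W/\SL_n\times\PP^n$ is rational if $W$ is irreducible and generically free, or is the sum of $(\CC^n)^\vee$ and an irreducible representation with central general stabilizer.

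We show that neither the bound on the dimension nor generic freeness is needed: \emph{$V/G$ is rational for every indecomposable $V$ on which the translations act nontrivially}, see Theorem \ref{tA}. For generically free $V$ we can also remove indecomposability, up to one family. By Theorem \ref{tB}, $V/G$ is then rational unless perhaps $V=\CC^{n+1}\oplus W\oplus\CC^k$, where $W$ is an irreducible generically free representation of $\SL_n$, the action on $\CC^k$ is trivial and $k\le n-2$. Along the way we prove that every generically free representation of $\SL_n$ with at least two nontrivial irreducible summands has a rational quotient.

Apart from its trivial summands, the excluded family is the one singled out in \cite[Remark 5.4]{BBB11}. Its quotients are the varieties $W/\SL_n\times\Aff^{k+1}$, and we do not decide whether they are rational.

The proof is an induction on $n$ through the stabilizer of a vector, as in \cite{BBB12}. The main new point is that, outside a short list, every indecomposable representation has a quotient of one of a few explicit shapes, and that these quotients already force rationality. To treat them we use the no-name lemma and the double bundle method of \cite{Bo-Ka}. Three quotients, for $n=4,7,8$, need geometric arguments of their own. Small representations are not always easy: one of them, for $n=4$, has quotient $\mathcal M_4\times\Aff^2$, where $\mathcal M_4$ is the moduli space of curves of genus four, shown to be rational by Shepherd-Barron \cite{SB87}.

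\section{Preliminaries}

The ground field is $\CC$, and $n\ge2$. Put $E=\CC^n$, $L=\SL(E)$ and $G=G_n=L\ltimes U$, where $U\simeq E$. We regard $G$ as the stabilizer in $\SL(F)$ of a linear form $\xi$ with kernel $E$, where $F=F_n=E\oplus\CC z$. The functors $\Sym^k,\Lambda^k,\Sigma^\lambda$ are applied to $E$ if no argument is shown, and $\Ad=\mathfrak{sl}(E)$. The symbol $W^\pm$ stands for either of $W$, $W^\vee$. These two differ by an automorphism of $L$.

\medskip\noindent(A)
Quotients are birational quotients, and $\sim$ denotes birational equivalence. A \emph{$(\Gamma,H)$-section} of a $\Gamma$-variety $X$ is an $H$-stable subvariety $Y$ with $\Gamma\times^HY\to X$ birational. It has the same quotient and general stabilizers as $X$.

If $T$ is connected and solvable, then $X\sim X/T\times\Aff^d$, where $d$ is the general orbit dimension \cite{Ros}. In particular, if $\GL(E)$ acts on $X$ with rational quotient, then $X/L$ is rational. Moreover, \emph{$V/G$ is rational if its dimension is at most $3$}. Indeed $G$ has no nontrivial characters, so $V/G$ is a point or is birational to $\PP(V)/G\times\Aff^1$, and unirational varieties of dimension at most $2$ are rational.

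\medskip\noindent(B)
A \emph{bundle} (or \emph{affine bundle}) over an irreducible $\Gamma$-variety $X$ is an equivariant vector bundle (or affine bundle) over a dense invariant open subset. A representation gives a bundle over any $X$, which we denote by the same letter. A \emph{tower} over $X$ is a variety equivariantly birational to an iterated affine bundle over $X$. The following form of the no-name lemma will be used constantly, often without reference.

\begin{lemma}\label{lNoName}
Let $\cE,\cF$ be bundles and $\cA$ an affine bundle over $X$, and let $x\in X$ be general.
\begin{enumerate}
\item If $\Gamma_x$ acts trivially on $\cE_x$, then $\cE$ has a basis of invariant rational sections.
\item If the $\Gamma_x$-module $\cF_x$ is a quotient of $\cE_x$, then $\cF$ is a quotient of $\cE$. In particular $\cE$ is a tower over $\cF$.
\item If $\Gamma_x$ is reductive, then $\cA$ is isomorphic to its underlying vector bundle.
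\item If $\Gamma_x$ is unipotent, then $\cA/\Gamma\sim X/\Gamma\times\Aff^r$ for some $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic fibre of $X\dashrightarrow X/\Gamma$ is a homogeneous space over $K=\CC(X)^\Gamma$. Over $\bar K$, the invariant sections of $\cE$ on it correspond to the vectors in one fibre fixed by the stabilizer. Forming invariant sections commutes with field extension. Hence the invariant rational sections span $\cE_x^{\Gamma_x}$. Apply this to $\cE$, to $\Hom(\cE,\cF)$ and to the linear hull of $\cA$ to get (1), (2) and (3).

In (4), the underlying vector bundle, if nonzero, has a nonzero invariant section. Translation by its multiples is a $\mathbb G_a$-action on $\cA$ commuting with $\Gamma$, and the quotient is an affine bundle of smaller rank. Conclude by (A) and induction.
\end{proof}

So over a generically free $X$, all towers of a given relative dimension are equivariantly birational.

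\begin{definition}
A $\Gamma$-variety $X$ is \emph{strongly rational} if $X/\Gamma$ is rational and the general stabilizers are unipotent (for instance trivial).
\end{definition}

By Lemma \ref{lNoName}, a tower over a strongly rational variety is strongly rational.

\medskip\noindent(C)
The groups $\SL_m$, $\Sp_m$ and their extensions by unipotent groups are special. If such a group $\Gamma$ acts generically freely on $X$, then $X/H\sim X/\Gamma\times\Gamma/H$ for any closed subgroup $H$. Note that $\SL_m/\Sp_m=\{\mathrm{Pf}=1\}$ is rational. We also use the theorem of Katsylo and Bogomolov that all representations of $\SL_2$ have rational quotients; see \cite{Bo-Ka}, \cite{Ka} and the references there.

\medskip\noindent(D)
Let $n\ge3$. The general stabilizers of the irreducible representations of $L$ are known \cite{Po-Vi}, \cite{Gu-La}, \cite{Sa-Ki}. There are four classes.
\begin{itemize}
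\item The \emph{small} ones: $\CC$ and $E^\pm$; $\Sym^{2\pm}$, with stabilizer $\SO_n$; $\Lambda^{2\pm}$, with stabilizer $\Sp_n$ or $\Sp_{n-1}\ltimes\CC^{n-1}$; and $\Lambda^{3\pm}$ for $n=6,7,8$, with stabilizer $\SL_3\times\SL_3$, the exceptional group $\Gtwo$, and $\PGL_3$ respectively.
\item $\Ad$, whose stabilizer is a maximal torus.
\item Those of \emph{Heisenberg type}: $\Sym^3\CC^3$, $\Sigma^{2,2}\CC^4$, $\Lambda^4\CC^8$, $\Lambda^3\CC^9$ and their duals. The kernel $Z$ is cyclic of order $3$ or $4$. The stabilizer $H$ acts irreducibly on $E$, and $[H:Z]=n^2$. Hence an $H$-module on which $Z$ acts as on $E^\pm$ is a multiple of $E^\pm$.
\item All others are \emph{good}, which means that the general stabilizer is central.
\end{itemize}
We call the members of the last three classes \emph{large}. The irreducible representations of dimension less than $2n$ are $\CC$, $E^\pm$ and $\Lambda^2\CC^4$.

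A nontrivial small representation $Q$ with reductive stabilizer is \emph{regular}. The logarithmic gradient of its basic invariant is a $\GL(E)$-equivariant birational map $Q\dashrightarrow Q^\vee$. The stabilizer in $\GL(E)$ of a point of its open orbit acts irreducibly on $E$. For $\Lambda^3\CC^7$ and $\Lambda^3\CC^8$ this stabilizer is $\Gtwo\times\mu_3$ and $\mathrm{Aut}(\mathfrak{sl}_3)\times\mu_3$.

Part (2) of the next lemma extends \cite[Lemma 2.1]{BBB12} to representations with a kernel.

\begin{lemma}\label{lDual}
\begin{enumerate}
\item Let $W$ be an $L$-representation with central general stabilizer $Z$, and let $c\in\mathbb Z$. Then there is a bundle $E^{(c)}$ of rank $n$ over $W$ on which $\zeta\in Z$ acts by $\zeta^c$.
\item If $W$ is a good representation of $\SL(F)$, then $G$ acts generically freely on $W$, and $W/G\sim W^\vee/G$.
\end{enumerate}
\end{lemma}

\begin{proof}
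By Lemma \ref{lNoName}(1) there is an equivariant rational map $W\dashrightarrow\Ad$ whose general value has distinct eigenvalues. Let $\ell_1,\dots,\ell_n$ be the eigenlines and put $E^{(c)}=\bigoplus\ell_i^{\otimes c}$. This proves (1). Inversion in each $\ell_i$ gives an equivariant birational map $W\oplus E\dashrightarrow W\oplus E^\vee$. Using this for $\SL(F)$, we get
\[
W/G\sim(W\oplus F^\vee)/\SL(F)\sim(W\oplus F)/\SL(F)\sim W^\vee/G .
\]
Finally, $G$ meets the centre of $\SL(F)$ trivially.
\end{proof}

\section{Representations of affine groups}

Write a $G$-representation as $V=\bigoplus V_\lambda\otimes\Sigma^\lambda$, where $\lambda$ runs over the dominant weights in $\mathbb Z^n$ modulo $(1,\dots,1)$. The action $E\otimes V\to V$ of the Lie algebra of $U$ is given by linear maps $V_\lambda\to V_\mu$. There is one for each \emph{arrow} $\Sigma^\lambda\to\Sigma^\mu$, that is, for each $\mu$ obtained by adding a box to $\lambda$. We say that $V$ \emph{uses} an arrow if the corresponding map is nonzero.

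A representation with irreducible socle $S=\Sigma^\nu$ embeds into $I(S)=S\otimes\Sym^\bullet E^\vee$ \cite[Proposition 3.2]{BBB11}. The part of degree $d$ of $I(S)$ is the sum of the $\Sigma^\lambda$ for which $\nu/\lambda$ is a horizontal strip with $d$ boxes. By a lemma of Olver \cite[\S1.2]{Sa-We}, the component $E\otimes\Sigma^\lambda\to\Sigma^\mu$ of the action on $I(S)$ is nonzero whenever $\mu$ is obtained from $\lambda$ by adding a box of this strip.

For $0\ne Q\subset S\otimes E^\vee$ an $L$-subrepresentation, let $M(Q,S)=Q\oplus S\subset I(S)$. Translations act by $(q,s)\mapsto(q,s+uq)$. If $S=E^\pm$, then $u\mapsto uq$ is bijective for general $q$, unless $n$ is odd and $(Q,S)=(\Lambda^{2\vee},E^\vee)$.

\begin{definition}
$V$ is \emph{centred} if it has a quotient $M(Q,S)$ for which $u\mapsto uq$ is bijective for general $q$. The preimage $V^\circ$ of $Q$ is then a $(G,L)$-section. As an $L$-representation, it is $V$ with one copy of $S$ removed.
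\end{definition}

Let $n\ge3$ for the rest of this section. We call the following arrows \emph{basic}:
\[
\Lambda^{k-1}\to\Lambda^k\ \ (1\le k\le n),\quad E\to\Sym^2,\quad \Sym^{2\vee}\to E^\vee,\quad \Ad\to E .
\]
They include all arrows ending in $\CC$ or $E^\pm$. Let $\nu/\lambda$ be a horizontal strip with at least two boxes, and suppose that every arrow from $\Sigma^\lambda$ which adds a box of the strip is basic. Inspection of the list shows that $(\Sigma^\lambda,\Sigma^\nu)$ is one of
\begin{equation}\label{fStrips}
(\CC,\Sym^k),\quad(E,\Sym^k),\quad(E,\Sigma^{k,1}),\quad(\Sym^{2\vee},\CC).
\end{equation}

\begin{proposition}\label{pStrings}
An indecomposable representation which is not irreducible and uses only basic arrows is one of the following.
\begin{itemize}
\item[(i)] $F$, $\Sym^2F^\pm$, $M(\Ad,E)$, $M(\Sym^{2\vee},E^\vee)$, $E^\pm\otimes F^\vee$, or, for $n=3$, the representation $\Sym^2\leftarrow E\to E^\vee\leftarrow\Sym^{2\vee}$. These are centred.
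\item[(ii)] $N:=M(E,\Sym^2)$ or $E\otimes F$.
\item[(iii)] $\Lambda^kF=M(\Lambda^{k-1},\Lambda^k)$ with $2\le k\le n$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that the composite along a path of length two from $\Sigma^\lambda$ to $\Sigma^\nu$ is nonzero. Since $U$ is commutative, $\nu/\lambda$ is a horizontal strip. By Olver's lemma the composite along the other such path, if there is one, is also nonzero. So \eqref{fStrips} applies. As the second arrow is basic too, the path is
\[
\CC\to E\to\Sym^2\quad\text{or}\quad\Sym^{2\vee}\to E^\vee\to\CC .
\]
The quiver of basic arrows, with all other paths of length two set to zero, defines a string algebra. Its indecomposable modules are string and band modules \cite{Bu-Ri}. There are no bands. The nontrivial strings are the single arrows, the two paths above, the walks
\[
\CC\to E\leftarrow\Ad,\qquad \Sym^2\leftarrow E\to\Lambda^2,\qquad\Lambda^{2\vee}\to E^\vee\leftarrow\Sym^{2\vee},
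\]
and, for $n=3$, the union of the last two walks. This is the stated list.
\end{proof}

\begin{proposition}\label{pMinimal}
Suppose that $V$ uses an arrow which is not basic. Then $V$ has a quotient $V'$ which is either an $M(Q,S)$ using such an arrow, or the sum of the following summands of $I(S)$. Here $W$ is the Cartan product of $S$ and $E^\vee$.
\begin{itemize}
\item[(a)] $S=\Sym^2$, together with $E$, $\CC$ and $W$.
\item[(b)] $S=\Sym^3$, together with $\Sym^2$, $E$, possibly $\CC$ and possibly $W$.
\item[(c)] $S=\Sigma^{2,1}$, together with $\Sym^2$, $\Lambda^2$, $E$ and possibly $W$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V'$ be a quotient of least dimension using a nonbasic arrow. If it had two distinct irreducible subrepresentations $S_1,S_2$, it would embed into $V'/S_1\oplus V'/S_2$ and use only basic arrows. So its socle $S$ is irreducible, and a nonbasic arrow ends in $S$.

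Filter $V'\subset I(S)$ by degree. Then $\mathrm{gr}\,V'$ is a graded subrepresentation of $I(S)$, and $(\mathrm{gr}\,V')/S$ uses only basic arrows. If only the degrees $0$ and $1$ occur, then $V'=M(Q,S)$. Otherwise degree $2$ occurs, and \eqref{fStrips} applies to every summand of degree at least $2$. Since $S\neq\CC$, we find that $\mathrm{gr}\,V'$ is as in (a), (b) or (c); in (a), $W$ must occur as the source of the nonbasic arrow.

The action of the centre of $L$ shows that an arrow lowers the degree by an amount congruent to $1$ modulo $n$. All degrees are at most $3$, so this amount is $1$. Hence $V'\simeq\mathrm{gr}\,V'$.
\end{proof}

\section{Some special quotients}

We begin with consequences of classical normal forms.

\begin{lemma}\label{lForms}
Let $A$ be a vector space of dimension $m\ge2$.
\begin{enumerate}
\item $\Sym^2A\oplus\Sym^2A\oplus A^\pm$ is strongly rational for $\SL(A)$. If $n\ge3$, then $N\oplus N$ and $N\oplus\Lambda^2F$ are strongly rational for $G$.
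\item If $m$ is odd, then $\Lambda^2A\oplus\Lambda^2A$ is strongly rational for $\SL(A)$. For all $n$, $\Lambda^2F\oplus\Lambda^2F$ is strongly rational for $G$.
\item $M(E^\vee,\Ad)=\Hom(E,F)/\CC\iota$, with $\iota$ the inclusion, is strongly rational for $G$. A general $b\in\Hom(E,F)$ determines equivariantly a line in $E$, which is the fixed space of each nontrivial element of $G$ stabilizing $b\bmod\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider triples $(b,c,v)$ consisting of a symmetric form, an $\epsilon$-symmetric form ($\epsilon=\pm1$) and a nonzero vector on an $m$-dimensional space. The first claim concerns all triples with $\epsilon=1$, since $b$ identifies the space with its dual. For the second, the space is $F^\vee$, and we impose $b(v,v)=c(v,v)=0$. In each case the variety of triples is irreducible.

Suppose that $b$ is nondegenerate and $v$ is cyclic for $b^{-1}c$. Then the space is canonically $\CC[t]/(p)$, with $v=1$ and $b(f,g)=\ell(f(\epsilon t)g(t))$. Here $p$ is monic with $p(\epsilon t)=\epsilon^mp(t)$, and $\ell$ is a linear form invariant under $t\mapsto\epsilon t$. The extra equations are $\ell(1)=\ell(t)=0$. So $\GL_m$ acts freely on this open set, and the quotient is open in an affine space. The set is not empty: take $p=t^m$ and $\ell$ the coefficient of $t^{m-1}$, or, if $\epsilon=-1$ and $m$ is even, $p=t^m-1$ and $\ell$ the coefficient of $t^2$.

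(2) Use Kronecker's normal form for pairs of skew forms. For $m=2r+1$, the group $\GL_m$ has a dense orbit. Its stabilizer is an extension of $\mathbb G_m$ by a unipotent group, where $\mathbb G_m$ acts on $A$ with weights $1,-1$ of multiplicities $r+1,r$. So the stabilizer in $\SL_m$ is unipotent. For $m=2r$ the general stabilizer is $\SL_2^r$, and the quotient by $\GL_m$ is $\CC^r/\mathfrak S_r$. The group $\SL_2^r$ has a dense orbit in $A^\vee$ with unipotent stabilizer. Take $A=F$ for the second claim.

(3) The vectors $e$ with $e,be,\dots,b^{n-1}e\in E$ form a line, which is the same for $b+s\iota$. The basis $e,\dots,b^ne$ identifies $F$ with the polynomials in $t$ of degree at most $n$, and $b$ with multiplication by $t$. The stabilizer of $b\bmod\iota$ consists of the shifts $t\mapsto t+s$. The quotient therefore has dimension one.
\end{proof}

\begin{lemma}\label{lFour}
For $n=4$, every bundle of rank at least $2$ over $W=(\Sigma^{2,1})^\pm$ is strongly rational.
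\end{lemma}

\begin{proof}
As $W$ is generically free, it suffices to show that $\PP(W)/\PGL_4\times\PP^3$ is rational. We have $W=H^0(\PP^3,\Omega^1(3))$, and a general section has $c_3=5$ distinct zeros. On a plane $\Pi$ the bundle restricts to $T_\Pi\oplus\mathcal O(2)$. A nonzero vector field on $\Pi$ vanishes in at most three points, or on a line and at most one further point. Hence no four of the five zeros are coplanar.

It follows that $\PP(W)/\PGL_4\sim\PP(R)/\mathfrak S_5$, where $R$ is the space of sections vanishing on the standard projective frame. Counting dimensions gives $\dim R=5$. If $\mathfrak A_5$ acts trivially on $\PP(R)$, the quotient is rational. Otherwise $\mathfrak S_5$ acts generically freely on $\PP(R)$. Comparison with the standard four-dimensional representation gives $\PP(R)/\mathfrak S_5\times\PP^3\sim\PP^4\times\PP^3/\mathfrak S_5$, which is rational.
\end{proof}

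\begin{lemma}\label{lSeven}
For $n=7$, $\Lambda^3\oplus\Sym^2$ is strongly rational.
\end{lemma}

\begin{proof}
Twist the action of $\GL(E)$ on $\Sym^2$ by a power of $\det$ so that $\mu_3$ acts trivially. By (A) and (D) the quotient is birational to $\Sym^2/\Gtwo\times\Aff^1$. We view $E$ as the imaginary octonions and $\Sym^2$ as the quadratic forms on $E$.

Let $\Phi$ be the variety of unordered orthogonal decompositions of $E$ into lines. It is the quotient of $\SO_7$ by a finite group. That group acts faithfully, hence generically freely, on $\Gtwo\backslash\SO_7$. So $\Gtwo$ acts generically freely on $\Phi$. Diagonalization makes $\Sym^2$ birationally a bundle of rank $7$ over $\Phi$. Thus the action is generically free, and the quotient is $\Phi/\Gtwo\times\Aff^8$.

Let $\mathcal Q=\Gtwo/\SO_4$ be the eight-dimensional orbit of the subspaces $A=\langle u,u',u\times u'\rangle$, with $u,u'$ general. The stabilizer of $A$ is $\SO(B)$, where $B=A^\perp$. For general subspaces $E_1,E_2\subset E$ of dimension $5$, the map $\PP(E_1)\times\PP(E_2)\dashrightarrow\mathcal Q$, $(u,u')\mapsto A$, is birational, with inverse $A\mapsto(A\cap E_1,A\cap E_2)$. Over $\Phi$ we can choose $E_1,E_2$ to be spanned by invariant sections. Therefore
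\[
\Phi/\Gtwo\times\Aff^8\sim(\Phi\times\mathcal Q)/\Gtwo .
\]

Next, $\Phi\times\mathcal Q$ is equivariantly birational to
\[
J=\{([x],A)\in\PP(\Sym^2)\times\mathcal Q:\ x|_A=0\}.
\]
To see this, take a general point of $\Phi\times\mathcal Q$ and orthonormal coordinates $l_1,\dots,l_7$ for the decomposition. In these coordinates $A$ is a general three-dimensional subspace, because $\SO_7$ has a dense orbit in the Grassmannian. So the squares $l_i^2|_A$ satisfy exactly one linear relation $\sum x_il_i^2|_A=0$, and all $x_i$ are nonzero. Moving $A$ by the diagonal torus of $\GL_7$ rescales the $x_i$ arbitrarily, so they are distinct. Hence $x=\sum x_il_i^2$ determines the decomposition. This gives a generically injective map $\Phi\times\mathcal Q\dashrightarrow J$, and both varieties are irreducible of dimension $29$.

Finally,
\[
J/\Gtwo\sim\PP(A\otimes B\oplus\Sym^2B)/\SO(B)\sim(A\otimes B\oplus\Sym^2_0B)/\SO(B),
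\]
where $\Sym^2_0$ is the traceless part. Octonion multiplication maps $A\otimes B$ onto $B$. So it suffices to show that $B\oplus\Sym^2_0B$ is strongly rational. For a general pair $(v,y)$, orthogonalize $v,yv,y^2v,y^3v$. This shows that the pairs with $v\in\CC e_1$ and $y$ tridiagonal form a section for the finite diagonal subgroup of $\SO(B)$. That abelian group acts linearly and faithfully, so the quotient is rational.
\end{proof}

The next proof uses a covariant which is linear in some of the variables, an idea from \cite{SB88}.

\begin{lemma}\label{lEight}
Let $n=8$, and let $\cE$ be a $\GL(E)$-bundle over $\Lambda^{3\pm}$ whose general fibre is the $\PGL_3$-module $R=\Sym^3\CC^3\oplus(\Sym^3\CC^3)^\vee$. Then $\cE$ is strongly rational for $L$.
\end{lemma}

\begin{proof}
After a twist by a power of $\det$, it suffices to show that $\Gamma=\mathrm{Aut}(\mathfrak{sl}_3)=\PGL_3\rtimes\langle\theta\rangle$ acts generically freely on $R$ with rational quotient. The action is necessarily induced from $\PGL_3$. So $R$ consists of pairs of symmetric tensors $(f_{ijk},g_{ijk})$, and $\theta$ interchanges $f$ and $g$.

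Put $m_{ij}=\sum_{k,l}f_{ikl}g_{jkl}$. On the matrix $m$, the group $\PGL_3$ acts by conjugation and $\theta$ by transposition. The locus $Y$ where $m$ is diagonal with distinct entries is therefore a section for $H=T\rtimes(\mathfrak S_3\times\langle\theta\rangle)$, with $T$ the diagonal torus. For $i\ne j$,
\[
m_{ij}=f_{iii}\,g_{iij}+f_{ijj}\,g_{jjj}+(\text{terms without any }f_{kkk},g_{kkk}).
\]
These are six linear equations for the six coordinates $f_{kkk},g_{kkk}$. Take $f_{i,i,i+1}=b_i$ general, $g_{i,i,i+1}=1$ (indices modulo $3$), and all other coordinates zero. At this point the linear system is nonsingular and $m=\mathrm{diag}(2b_i+b_{i-1})$. So a nonempty $H$-stable open subset of $Y$ projects isomorphically onto an open subset of the space $R'$ of the other $14$ coordinates. As $R$ is irreducible, we may replace $(\Gamma,R)$ by $(H,R')$.

Put $y_{ik}=\varepsilon_{ijk}(f_{iij}-g_{kkj})$ for $\{i,j,k\}=\{1,2,3\}$, where $\varepsilon_{ijk}$ is the sign. This maps $R'$ onto the matrices with zero diagonal, and $H$ acts on these by conjugation and transposition. (An odd permutation matrix lifts to its negative in $\SL_3$.) The torus acts generically freely. Its invariant field is generated by $a_k=y_{ij}y_{ji}$, $s=y_{12}y_{23}y_{31}$ and $s'=y_{21}y_{32}y_{13}$, subject to $ss'=a_1a_2a_3$. The group $H/T$ acts faithfully on this field. The fixed field is freely generated by $s+s'$ and the elementary symmetric functions of the $a_k$. Lemma \ref{lNoName} finishes the proof.
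\end{proof}

\section{Rationality for two-step extensions}

For $n\ge3$ we assume in this section the following statement, which will be supplied by induction.
\begin{quote}
$(H_n)$\quad For every large $W$, the generically free $L$-representations $W\oplus E^\pm$ have rational quotients.
\end{quote}
For $W=\Ad$ this is clear from the companion matrix normal form.

As an $L$-variety, $M(Q,S)/U$ is the bundle over $Q$ with fibre $S/Eq$; compare \cite[Lemma 2.1]{BBB11}. If this bundle is strongly rational for $L$, then $M(Q,S)$ is strongly rational for $G$.

\begin{lemma}\label{lTwo}
Let $n\ge3$. Let $Q$ be an $L$-representation with a large summand $W$ and general stabilizer $H$. Let $R$ be an $L$-representation, and let $\cE$ be the cokernel of a map of bundles $E\to R$ over $Q$, or the kernel of a map $R\to E$. If $R|_H$ contains $E\oplus E$, then $\cE$ is strongly rational.

The condition holds if $W\ne\Ad$, $\dim R\ge2n$, and the kernel of $W$ acts on $R$ by the same character as on $E$.
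\end{lemma}

\begin{proof}
The group $H$ is finite or diagonalizable, so the general fibre of $\cE$ has $E$ as a quotient. Hence $\cE$ is a tower over $Q\oplus E$, and so over $W\oplus E$. The last assertion follows from (D).
\end{proof}

\begin{lemma}\label{lFinite}
$V/G$ is rational if $V$ has one of the following quotients $M$:
\begin{align*}
n=2&:\quad M(\Sym^2,\Sym^3),\quad M(\Sym^3,\Sym^2);\\
n=3&:\quad M(\Sym^2,\Ad),\quad M(\Ad,\Sym^{2\vee}).
\end{align*}
\end{lemma}

\begin{proof}
In each case $u\mapsto uq$ is injective for general $q$. The action of $L_q$ on $S/Eq$ is, in the order listed: a torus with weights $\pm3$; the group $\mu_3$ acting trivially; $\SO_3$ on $\Sym^2_0$; the diagonal torus with characters $t_i^{-2}$. So the general stabilizer $H$ of $M$ maps isomorphically onto $\mu_3\subset\SL_2$, or onto the group of sign changes in $\SL_3$. In particular $\dim M/G\le3$.

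The normalizer in $L$ permutes the nontrivial characters of this group transitively. Hence the kernel of $V\to M$ is isomorphic to $\CC^a\oplus E^b$ as an $H$-module, and $V$ is equivariantly birational to $M\oplus\CC^a\oplus E^b$. If $b=0$, use (A).

If $b>0$, then by Lemma \ref{lNoName}(3) we may replace one copy of $E$ by the affine space $G/L$. Now $M$ is a $(G,L)$-section of $M\times G/L$. As an $L$-representation, $M=\Ad\oplus R$, where the weights of $R$ include those of $E$ or $E^\vee$. So it is a tower over $\Ad\oplus E^\pm$ and is strongly rational.
\end{proof}

\begin{proposition}\label{pTwo}
For $n=2$, every representation $V$ of $G$ has a rational quotient.
\end{proposition}

\begin{proof}
By (C) we may assume that $U$ acts nontrivially. Then $V$ has a quotient $M(Q,\Sym^k)$ with $Q\subset\Sym^{k-1}\oplus\Sym^{k+1}$. If $k=1$, then $V$ is centred and (C) applies. Since $E$ is strongly rational, we may assume $E\not\subset Q$.

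The general stabilizer of $\Sym^j$ is $\mu_3$ for $j=3$, the quaternion group for $j=4$, and central for $j\ge5$. So if $Q$ contains some $\Sym^j$ with $j\ge4$, or if $Q=\Sym^3$ and $k=4$, then $\Sym^k$ contains $E\oplus E$ as an $L_q$-module. In these cases $M(Q,\Sym^k)/U$ is a tower over $E$. The two remaining cases are in Lemma \ref{lFinite}.
\end{proof}

\begin{proposition}\label{pTwoStep}
Let $n\ge3$. If $M(Q,S)$ uses a nonbasic arrow and is not listed in Lemma \ref{lFinite}, then it is strongly rational.
\end{proposition}

\begin{proof}
Put $X=M(Q,S)/U$. Note that $S\neq\CC,E^\pm$.

\smallskip\noindent
(1) \emph{$Q$ has a large summand.} If $S=\Lambda^2\CC^4$, then $Q$ contains $(\Sigma^{2,1})^\vee$, and $X$ is a tower of relative dimension at least $2$ over it. Lemma \ref{lFour} applies. Otherwise $\dim S\ge2n$, and Lemma \ref{lTwo} applies if $Q$ has a large summand other than $\Ad$.

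If $\Ad\subset Q$, then $S$ has highest weight $(2,0,\dots,0,-1)$ or $(1,1,0,\dots,0,-1)$. The weights of $E$ occur in $S$ with multiplicity $n-1$ or $n-2$ respectively. So Lemma \ref{lTwo} applies unless $n=3$ and $S=\Sym^{2\vee}$. In that case $Q\subset\Ad\oplus\Sym^{3\vee}$, and only the excluded case $Q=\Ad$ is left.

\smallskip
Suppose from now on that all summands of $Q$ are small. By Pieri's rule, either $Q\ne\CC,E$ is irreducible and $S$ is the Cartan product of $Q$ and $E$, or $S=\Sigma^{2,1}$ and $Q$ is $\Sym^2$ or $\Sym^2\oplus\Lambda^2=E\otimes E$. The case $Q=E^\vee$ is Lemma \ref{lForms}(3). Three cases remain.

\smallskip\noindent
(2) \emph{$Q$ is regular or $Q=E\otimes E$.} Then $Q$ has reductive general stabilizer and is equivariantly birational to $Q^\vee$. (For $E\otimes E$, the stabilizer is a torus and the map is matrix inversion.) Choose an embedding $S\subset Q\otimes E$ which is nonzero in each component. It gives a bilinear map $\beta:Q^\vee\times S\to E$.

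For general $q\in Q$ and $p\in Q^\vee$, the map $u\mapsto uq$ is injective and $\beta(p,\cdot)$ is surjective. For regular $Q$ this holds because the stabilizer in $\GL(E)$ is irreducible on $E$. For $E\otimes E$, specialize to symmetric tensors. In $Z=\{(p,f):\beta(p,f)=0\}$ consider the open subsets
\[
Z_1=\{\beta(p,\cdot)\text{ surjective}\},\qquad Z_2=\{\beta(\cdot,f)\text{ surjective}\}.
\]
They are bundles over $Q^\vee$ and $S$ respectively, if nonempty. By Lemma \ref{lNoName}(2), $X$ is equivariantly birational to $Z_1$. We show that $Z_1\cap Z_2\ne\emptyset$, so that $X$ is equivariantly birational to $Z_2$.

Let $\rho$ be the rank of the contraction $S\to Q$ with a nonzero $\eta\in E^\vee$. The set of $f$ for which $\beta(\cdot,f)$ is not surjective is the union of the kernels of these contractions. Its codimension is at least $\rho-n+1$. If $\rho\ge2n$, it cannot contain $\ker\beta(p,\cdot)$, and the claim follows.

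If $S$ is the Cartan product, then $\rho=\dim Q$, because Cartan multiplication by $\eta$ is injective. This is at least $2n$ unless $Q=\Lambda^2\CC^4$. If $Q=\Sym^2$ and $S=\ker(\Sym^2\otimes E\to\Sym^3)$, the image of the contraction is $E\cdot\ker\eta$. So $\rho=\dim\Sym^2-1$, which is at least $2n$ for $n\ge4$; the case $n=3$ is excluded. For $Q=E\otimes E$ the image contains in addition the $\GL(\ker\eta)$-module $\Lambda^2\ker\eta$, so $\rho\ge2n$ for all $n\ge3$.

For $Q=\Lambda^2\CC^4$, a point of $Z_1\cap Z_2$ is
\[
p=e_1^*\wedge e_3^*+e_2^*\wedge e_4^*,\qquad f=\sum_{i\bmod4}(e_i\wedge e_{i+1})\otimes e_i .
\]
Here $Z_2$ has rank $2$ over $\Sigma^{2,1}$, and Lemma \ref{lFour} applies.

In all other cases $Z_2$ is the kernel of a map $Q^\vee\to E$ over the large representation $S$, and $\dim Q\ge2n$. Lemma \ref{lTwo} applies if $S\neq\Ad$. If $S=\Ad$, then $n=3$ and $Q^\vee=E^\vee\otimes E^\vee$ contains each weight of $E$ twice, so it applies again.

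\smallskip\noindent
(3) \emph{$n\ge5$ is odd, $Q=\Lambda^2$ and $S=\Sigma^{2,1}$.} Put $m=n-1$. The dense $L$-orbit in $Q$ consists of the forms $\omega$ which are nondegenerate on a hyperplane $E'\subset E$, in the sense that $\omega\in\Lambda^2E'$ has rank $m$. The stabilizer is $H=\Sp(E')\ltimes E'\subset G_m$, where $E=F_m$. We must treat the action of $H$ on $S/E\omega$.

From top to bottom, the layers of the $G_m$-module $S$ are $E'$, $E'\otimes E'$ and $\Sigma^{2,1}E'$. The first two form $E'\otimes F_m$. The space $E'\omega$ lies in the bottom layer, and $z\omega$ is a multiple of $\omega$ in the middle one. So $S/E\omega$ maps onto $R=(E'\otimes F_m)/\CC\omega$, with kernel of dimension at least
\[
m(m^2-1)/3-m\ \ge\ m(m+3)/2=\dim H .
\]
By (C) it suffices to show that $H$ acts generically freely on $R$.

Let $v\otimes z+b$ be general. Translations add $v\otimes u$ to $b$, so they act freely. Modulo translations, $b$ is a general element of $\Hom(v^\perp,E')/\CC\iota$. The linear part of an element of the stabilizer fixes $v$, the linear form defined by $v$, and this class. By Lemma \ref{lForms}(3) for $G_{m-1}$ it is trivial, since the line attached to a general $b$ differs from $\CC v$.

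\smallskip\noindent
(4) \emph{$n\ge5$ is odd and $Q=\Lambda^{2\vee}$.} Dualize, and keep the notation of (3). We must treat the action of $H$ on $S^\vee/E^\vee\omega$, where $S^\vee\oplus E=\Lambda^2\otimes E^\vee$. The layers of $S^\vee$ are $\mathfrak{sl}(E')$, $\Lambda^2E'\otimes E'^\vee$ and $\Lambda^2E'$, and $E^\vee\omega$ lies in the last two.

Divide by the bottom layer and then by the unipotent radical of $H$. We obtain an $\Sp(E')$-bundle over $\mathfrak{sl}(E')$ of rank at least $m\binom m2-2m\ge m$. A general maximal torus of $\SL(E')$ meets $\Sp(E')$ in $\{\pm1\}$, and $-1$ acts on the fibres by $-1$. So the bundle is a tower over $\mathfrak{sl}(E')\oplus E'$. This space is generically free with rational quotient for $\SL(E')$, and hence for $\Sp(E')$ by (C).
\end{proof}

\begin{proposition}\label{pExterior}
$\Lambda^kF$ is strongly rational if $n\ge8$ and $3\le k\le n-2$, and if $(n,k)=(7,4)$.
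\end{proposition}

\begin{proof}
If $\Lambda^{k-1}$ is large, use Lemma \ref{lTwo}. This covers $k\ge4$ for $n\ge9$, and $k=5$ for $n=8$. Lemma \ref{lDual}(2) then gives $k=3$ for $n\ge9$, and $k=4$ for $n=8$.

Let $n=8$. Under $\PGL_3$ we have $\Lambda^{2\pm}=E\oplus R$, with $R$ as in Lemma \ref{lEight}. For $k=6$ that lemma applies directly to $\Lambda^6F/U$. For $k=3$, use the construction in case (2) above with $Q=\Lambda^2$ and $S=\Lambda^3$. Here $\rho=21\ge2n$, and Lemma \ref{lEight} applies to $Z_2$.

For $(n,k)=(7,4)$, the fibre of $\Lambda^4F/U$ over $\Lambda^3$ is the $\Gtwo$-module $\mathbf 1\oplus\mathbf{27}\simeq\Sym^2$. Apply Lemmas \ref{lNoName}(2) and \ref{lSeven}.
\end{proof}

\section{Rationality for indecomposable representations}

We can now prove the main result.

\begin{theorem}\label{tA}
Let $V$ be an indecomposable representation of $G=\SL_n(\CC)\ltimes\CC^n$ on which $\CC^n$ acts nontrivially. Then $V/G$ is rational. In particular, this holds for every indecomposable generically free $V$.
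\end{theorem}

One more lemma is needed. It does not assume that $V$ is indecomposable.

\begin{lemma}\label{lNonbasic}
Let $n\ge3$ and assume $(H_n)$. If $V$ uses a nonbasic arrow, then $V/G$ is rational.
\end{lemma}

\begin{proof}
Take $V'$ as in Proposition \ref{pMinimal}. If $V'=M(Q,S)$, use Proposition \ref{pTwoStep} and Lemma \ref{lFinite}. In cases (a), (b) and (c) we show that $V'$ is strongly rational. The representation $W$ is good in all three.

Suppose that $\CC$ occurs. Then $F$ is a quotient of $V'$, so $V'$ is centred. In case (a), $V'^\circ$ contains $W\oplus\Sym^2$ and $W$ is generically free. So $V'^\circ$ is a tower over $W\oplus E$. In case (b), $V'^\circ$ contains $\Sym^3\oplus\Sym^2$. The kernel of $\Sym^3$ acts on $\Sym^2$ as on $E^\vee$. By (D), $V'^\circ$ is a tower over $\Sym^3\oplus E^\vee$.

If $W$ occurs and $\CC$ does not, then $W\oplus E$ is a quotient of $V'$. Suppose now that neither occurs.

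In case (c), $V'=\Sigma^{2,1}F$, which is good for $\SL(F)$. Its dual has the quotient $M((\Sigma^{2,1})^\vee,\Sym^{2\vee})$, whose arrow is not basic. So $V'^\vee/G$ is rational, and Lemma \ref{lDual}(2) applies.

In case (b), $V'$ consists of the cubics $z^2y+zq+c\in\Sym^3F$ with $y\in E$, $q\in\Sym^2$ and $c\in\Sym^3$. Fix $y\ne0$ and write $E=\CC y\oplus E'$. The stabilizer of $y$ in $G$ is the semidirect product of $\SL(E')$ with the group of substitutions
\[
x\mapsto x+\lambda(x)y\quad(x\in E'),\qquad z\mapsto z+u .
\]
A unique translation makes $q\in\Sym^2E'$. After that, each $\lambda$ determines a unique $u$ preserving this condition, and $u\equiv-\frac12\partial_\lambda q\pmod y$. The substitution changes $c$ by $uq$ modulo $y$. As $q$ is nondegenerate, there is a unique $\lambda$ which makes $c\bmod y$ harmonic with respect to $q$. Hence the cubics
\[
z^2y+zq+h+yq'+y^2l+ay^3,
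\]
with $q,q'\in\Sym^2E'$, $l\in E'$, $a\in\CC$ and $h\in\Sym^3E'$ harmonic, form a $(G,\SL(E'))$-section. It is a tower over the space of triples $(q,q',l)$, and Lemma \ref{lForms}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
We use induction on $n$, starting from Proposition \ref{pTwo}. Let $n\ge3$. The restriction to $G_{n-1}$ of a nontrivial irreducible $L$-representation $W$ has irreducible socle, by highest weight theory. So it is indecomposable, and the translations act nontrivially. By induction $(W\oplus E^\vee)/L\sim W/G_{n-1}$ is rational. Together with duality this gives $(H_n)$.

By Lemma \ref{lNonbasic}, it remains to treat the list in Proposition \ref{pStrings}.

(i) Up to trivial summands, $V^\circ$ is $0$, $\Sym^{2\pm}$, $\Ad$, $E^\vee\otimes E^\vee$ or $\Sym^2\oplus\Sym^{2\vee}\oplus E$. The first three are clear, and the last is covered by Lemma \ref{lForms}(1). For the fourth, $(E^\vee\otimes E^\vee)/\GL(E)\sim\mathfrak{so}_n/\mathrm O_n$ is rational.

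(ii) Fix a nonzero vector $v$ in the top layer $E$ and put $E'=E/\CC v$. After dividing by $U$, we are left with the action of $L_v\simeq G_{n-1}$ on $\Sym^2E'$ or on $E'\otimes E$. The latter is centred, with section $E'\otimes E'$. Both quotients are rational, as in (i).

(iii) By Proposition \ref{pExterior} we may assume that $\Lambda^kF$ is small for $\SL(F)$. Then $\dim\Lambda^kF/\SL(F)\le1$, and each of the stabilizers listed in (D) has an orbit of codimension at most $2$ in $F^\vee$. So $\dim\Lambda^kF/G\le3$, and (A) applies.
\end{proof}

In particular, $(H_n)$ and its consequences hold for all $n\ge3$.

\section{Rationality for generically free representations}

\begin{theorem}\label{tB}
\begin{itemize}
\item[(I)] Let $V$ be a generically free $G$-representation. Then $V/G$ is rational, except possibly if $V=F\oplus W\oplus\CC^k$, where $W$ is an irreducible generically free $L$-representation and $k\le n-2$.
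\item[(II)] Let $W$ be a generically free $L$-representation with at least two nontrivial irreducible summands. Then $W/L$ is rational.
\end{itemize}
\end{theorem}

We prove both parts together by induction on $n$. For $n=2$ they follow from Proposition \ref{pTwo}. Let $n\ge3$, and assume both parts for $n-1$. Boldface numbers denote irreducible representations by their dimensions.

\begin{proof}[Proof of \textup{(II)}]
Suppose first that $W=E^\vee\oplus W'$. Then $W'$ is generically free for $G_{n-1}$, and its irreducible direct summands for that group are trivial. So (I) for $n-1$ applies. By duality we obtain:
\begin{quote}
$(*)$\quad A generically free $L$-representation containing $E^\pm$ is strongly rational.
\end{quote}
In most cases we shall exhibit $W$ as a tower over such a representation. One way to do so is the following.
\begin{quote}
$(**)$\quad Let $W_0\oplus E$ be generically free, and let $Y$ be a generically free tower over $W_0$. Then a tower of relative dimension at least $n$ over $Y$ is a tower over $Y\times E$, and hence over $W_0\oplus E$.
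\end{quote}
We may assume that $W$ has no summands $\CC$ or $E^\pm$, and we may replace regular summands by their duals. In each of the following cases we assume that the earlier ones do not apply.

\smallskip\noindent
(1) \emph{$W$ has a good summand.} Write $W=W_0\oplus W_1$, with $W_1$ irreducible and a good summand in $W_0$. The general stabilizer $Z$ of $W_0$ is central, and it acts on $W_1$ by a faithful character $\zeta\mapsto\zeta^c$. If $Z=1$, use $(**)$ with $Y=W_0$. Otherwise $W_1\ne\Lambda^2\CC^4$, so $\dim W_1\ge2n$. Use $(**)$ with $Y=E^{(c)}$ from Lemma \ref{lDual}.

\smallskip\noindent
(2) \emph{$W$ has a summand $W_0$ of Heisenberg type.} Its kernel is cyclic of order $3$ or $4$. It acts faithfully on some other summand, hence as on $E^\pm$. By (D), $W$ is a tower over $W_0\oplus E^\pm$.

\smallskip
From now on all summands are small or adjoint.

\smallskip\noindent
(3) \emph{$n=8$ and $\Lambda^3\subset W$.} Under $\PGL_3$, each of $\Lambda^2,\Sym^2,\Lambda^3,\Ad$ contains $E\oplus R$, with $R=\mathbf{10}\oplus\mathbf{10}^\vee$ or $R=\mathbf{27}$. The general stabilizer of $\Lambda^3\oplus E$ is a maximal torus $T$ of $\PGL_3$, and $R|_T\supset E$. So $W$ is a tower over the generically free $\Lambda^3\oplus E^2$.

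\smallskip\noindent
(4) \emph{$n=7$ and $\Lambda^3\subset W$.} If $\Sym^2\subset W$, use Lemma \ref{lSeven}. Under $\Gtwo$, each of $\Lambda^{2\pm},\Lambda^3,\Ad$ contains $E\oplus R$, with $R=\mathbf{14}$ or $\mathbf{27}$. Under the stabilizer $\SL_3$ of a general $v_1\in E$, the module $R$ contains $v_1^\perp\oplus\mathbf 8$. Under the stabilizer $\SL_2$ of a further general $v_2\in v_1^\perp$, the module $\mathbf 8$ contains $B=\langle v_1,v_2,v_1\times v_2\rangle^\perp$.

So $W$ is a tower of relative dimension at least $4$ over the variety $Y$ of all $(\phi,v_1,v_2,v_3)$ with $\phi\in\Lambda^3$ and $v_3\in B$. This variety is generically free; such frames are used in \cite{Bogo}. Now $\Lambda^3\oplus E^3$ is a tower of relative dimension $4$ over $Y$. Hence $W$ is a tower over $\Lambda^3\oplus E^3$.

\smallskip\noindent
(5) \emph{$n=6$ and $\Lambda^3\subset W$.} Since $\mu_3$ acts nontrivially, $W$ contains $PE$, where $P=\Lambda^2$ or $\Sym^2$. A general trivector splits $E=A\oplus B$, and $PE=A\otimes B\oplus PA\oplus PB$. A general element of $A\otimes B$ identifies $B$ with $A^\vee$. So the general stabilizer $H$ of $\Lambda^3\oplus PE$ is that of $\SL(A)$ on $PA\oplus PA^\vee$. It is $\SL_2$ or the group of sign changes. Therefore $W$ has a third summand.

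Put $C=A\otimes A^\vee$ and $D=\Sym^2A\oplus\Sym^2A^\vee$. Under $\SL(A)$,
\begin{equation}\label{fSix}
\Lambda^2=E\oplus C,\quad\Sym^2=C\oplus D,\quad\Lambda^3=E\oplus D\oplus\CC^2,\quad\Ad\supset\Lambda^2 .
\end{equation}
Moreover $D|_H\supset E$. So $W$ is a tower over the generically free $\Lambda^3\oplus PE\oplus E$.

\smallskip
Only summands $\Sym^2$, $\Lambda^{2\pm}$ and $\Ad$ remain. As $W$ is faithful, $n$ is odd.

\smallskip\noindent
(6) \emph{$\Sym^2\subset W$.} Under $\SO_n$, the complement is a sum of copies of $\CC$, $\Lambda^2$ and $\Sym^2_0$, and at least two are nontrivial. Suppose that $\Lambda^2$ occurs. Its general stabilizer is a maximal torus of $\SO_n$, and under this torus both $\Lambda^2$ and $\Sym_0^2$ contain $E$. So $W$ is a tower over the generically free $\Sym^2\oplus\Lambda^2\oplus E$.

Otherwise $W$ contains three copies of $\Sym^2$. The general stabilizer of the first two is the group of sign changes of determinant $1$. It acts faithfully on the off-diagonal part of the third copy, which has codimension $n$. Apply $(**)$.

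\smallskip\noindent
(7) \emph{All summands are $\Lambda^{2\pm}$ or $\Ad$.} Up to duality $\Lambda^2\subset W$. Since $\dim(\Lambda^2\oplus\Lambda^{2\vee})<\dim L$, we may assume that $W$ contains $\Lambda^2\oplus\Lambda^2$ or $\Lambda^2\oplus\Ad$. The first is covered by Lemma \ref{lForms}(2). The second reduces to the action of $\Sp_{n-1}\ltimes\CC^{n-1}\subset G_{n-1}$ on $\Ad$, which is strongly rational by $(H_n)$ and (C).
\end{proof}

\begin{proof}[Proof of \textup{(I)}]
By Lemma \ref{lNonbasic} and Proposition \ref{pExterior}, we may assume that $V$ is a direct sum of irreducible representations and members of the list in Proposition \ref{pStrings}, and that any summand $\Lambda^kF$ is small for $\SL(F)$. We call the summands which are not irreducible \emph{strings}. They have no good composition factors.

If $V$ is centred, (II) applies to $V^\circ$ unless $V^\circ$ has only one nontrivial summand $W$. In that case $W$ is generically free, so it is a direct summand of $V$. The complement has only one nontrivial composition factor. Hence $V=F\oplus W\oplus\CC^k$ and $V^\circ=W\oplus\CC^{k+1}$. For $k\ge n-1$ this is a tower over $W\oplus E$.

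Assume now that no string is centred. We may replace a regular representation of $\SL(F)$ by its dual. So the strings are among
\[
F^\vee,\quad\Lambda^2F,\quad N,\quad E\otimes F,\quad\text{and, for }n=5,6,7,\quad\Lambda^3F .
\]
In cases (1)--(3) we assume that the last of these does not occur.

\smallskip\noindent
(1) \emph{All strings are $F^\vee$.} Since $U$ acts generically freely, there are at least $n$ of them. So $V$ has the strongly rational quotient $(E^\vee)^n$.

\smallskip\noindent
(2) \emph{There is only one string.} Since $U$ acts generically freely, it is $N$ or $E\otimes F$. Reduce to $G_{n-1}$ as in part (ii) of the proof of Theorem \ref{tA}. We get a generically free representation which is the sum of $\Sym^2E'$ or $E'\otimes E$ and the restriction of an $L$-representation. None of its irreducible direct summands is generically free for $\SL_{n-1}$. So (I) for $n-1$ applies.

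\smallskip\noindent
(3) \emph{There are at least two strings, not all $F^\vee$.} As $N$ is a quotient of $E\otimes F$, there is a quotient $N_1\oplus N_2$ of $V$ with $N_1\in\{N,\Lambda^2F\}$ and $N_2\in\{N,\Lambda^2F,F^\vee\}$. By Lemma \ref{lForms} we may assume $N_2=F^\vee$.

Write its elements as $(v,b,\eta,c)\in E\oplus PE\oplus E^\vee\oplus\CC$, where $P=\Sym^2$ or $\Lambda^2$. Using $L$, arrange that $v=e_1$ and $\eta\in\CC e_1^*$, and put $E'=\ker e_1^*$. A unique translation kills $c$ and the component of $b$ in $e_1\cdot E'$. These conditions define a $(G,\SL(E'))$-section of $V$. It is an affine subspace, so it is isomorphic to a generically free representation of $\SL(E')$ containing $PE'$. For $n=3$, use (C). For $n>3$, the summand $PE'$ is nontrivial and not generically free, so (II) for $n-1$ applies.

\smallskip
It remains to treat $V=\Lambda^3F\oplus V'$ for $n=5,6,7$. If $V'$ has a good summand $W$, then $\Lambda^3F\oplus W$ is strongly rational by Lemma \ref{lTwo}, with $Q=\Lambda^2\oplus W$ and $R=\Lambda^3$. Indeed the general stabilizer of $Q$ lies in $\{\pm1\}$. So assume that all composition factors are small or adjoint. At least one factor of $V'$ is nontrivial, because $\Lambda^3F$ is not generically free.

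\smallskip\noindent
(4) \emph{$n=6$ or $7$.} The general stabilizer $H$ of $\Lambda^3F$ is $\SL_3\subset\Gtwo$ for $n=6$, and a maximal torus of $\PGL_3$ for $n=7$. It is reductive, and $E\simeq E^\vee$ under $H$. Over $\Lambda^3F$ we may therefore replace $V'$ by its semisimplification, and a summand $E^\pm$ by $G/L$. For any $L$-representation $W$ this gives
\[
(\Lambda^3F\oplus E^\pm\oplus W)/G\sim(\Lambda^2\oplus\Lambda^3\oplus W)/L .
\]
By (II), such a representation is strongly rational whenever it is generically free. So we may assume that $V'$ has no factor $E^\pm$.

For $n=7$, the group $H$ acts on $E$ as a maximal torus of some $\Gtwo\subset L$. The weights of a nontrivial $\Gtwo$-module include those of $E$. So $V$ is a tower over the generically free $\Lambda^3F\oplus E$.

For $n=6$, we have $H=\SL(A)$ and $E=A\oplus A^\vee$, and we use \eqref{fSix}. Both $C$ and $D$ contain $E$ under the stabilizer $\SL_2$ of a general vector of $E$. So if $V'$ contains $\Lambda^{2\pm}$, $\Lambda^3$ or $\Ad$, then $V$ is a tower over the generically free $\Lambda^3F\oplus E^2$. Finally, the general stabilizer of $C$ is a maximal torus, and under it $D$ contains $E$. So $\Lambda^3F\oplus\Sym^{2\pm}$ is a tower over $\Lambda^3F\oplus\Lambda^2$.

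\smallskip\noindent
(5) \emph{$n=5$.} As no string is centred, $V'$ has a nontrivial irreducible quotient $W$. If $W$ is $\Lambda^2$ or $\Ad$, then the quotient $\Lambda^2\oplus W$ of $V$ is strongly rational, by case (7) of the proof of (II).

Otherwise restrict to the fibre of $V\to\Lambda^2$ over a general point $\omega\in\Lambda^2E'$, where $\dim E'=4$. The group acting on this fibre is $(\Sp_4\ltimes E')\ltimes U$, and $\Lambda^3/E\omega=\mathbf5$. The $\Sp_4$-module $\mathbf5\oplus\mathbf4$ is strongly rational. Indeed, the general stabilizer $\SL_2\times\SL_2$ of $\mathbf 5$ has a dense orbit in $\mathbf4$ with unipotent stabilizer.

If $W=E^\vee$, the fibre maps onto $\mathbf5\oplus\mathbf4$, on which the unipotent radical acts trivially, and we are done. The remaining $W$, namely $E$, $\Lambda^{2\vee}$ and $\Sym^{2\pm}$, are centred as representations of $G_4$. Take the corresponding section for the action of $E'$, and then an $\Sp_4$-stable complement of $E\omega$ in $\Lambda^3$ as a section for $U$. The result is a generically free linear representation of $\Sp_4$ containing $\mathbf5$. Its summands are among $\mathbf1,\mathbf4,\mathbf5,\mathbf{10}$. Since $-1$ acts nontrivially, $\mathbf4$ occurs, and the quotient is rational.
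\end{proof}

\begin{thebibliography}{9999999}

\bibitem[Bogo]{Bogo}
Bogomolov, F., \emph{Stable rationality of quotient varieties by simply connected groups}, Mat. Sbornik \textbf{130} (1986), 3--17

\bibitem[BBB11]{BBB11}
Bogomolov, F., B\"ohning, C. \& Graf von Bothmer, H.-C., \emph{Rationality of quotients by linear actions of affine groups}, Sci. China Math. \textbf{54} (2011), arXiv:1005.2375

\bibitem[BBB12]{BBB12}
Bogomolov, F., B\"ohning, C. \& Graf von Bothmer, H.-C., \emph{Linear bounds for levels of stable rationality}, Cent. Eur. J. Math. \textbf{10} (2012), arXiv:1102.4973

\bibitem[Bo-Ka]{Bo-Ka}
Bogomolov, F. \& Katsylo, P., \emph{Rationality of some quotient varieties}, Mat. Sbornik \textbf{126} (1985), 584--589

\bibitem[Bu-Ri]{Bu-Ri}
Butler, M.C.R. \& Ringel, C.M., \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179

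\bibitem[Gu-La]{Gu-La}
Guralnick, R.M. \& Lawther, R., \emph{Generic stabilizers in actions of simple algebraic groups}, arXiv:1904.13375

\bibitem[Ka]{Ka}
Katsylo, P.I., \emph{Rationality of the field of invariants of reducible representations of the group $\SL_2$}, Moscow Univ. Math. Bull. \textbf{39}, no.~5 (1984), 80--83

\bibitem[Po-Vi]{Po-Vi}
Popov, V.L. \& Vinberg, E.B., \emph{Invariant Theory}, in: Algebraic Geometry IV, Encyclopaedia of Mathematical Sciences \textbf{55}, Springer (1994)

\bibitem[Ros]{Ros}
Rosenlicht, M., \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443

\bibitem[Sa-We]{Sa-We}
Sam, S.V. \& Weyman, J., \emph{Pieri resolutions for classical groups}, J. Algebra \textbf{329} (2011), arXiv:0907.4505

\bibitem[Sa-Ki]{Sa-Ki}
Sato, M. \& Kimura, T., \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155

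\bibitem[SB87]{SB87}
Shepherd-Barron, N.I., \emph{The rationality of certain spaces associated to trigonal curves}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 165--171

\bibitem[SB88]{SB88}
Shepherd-Barron, N.I., \emph{The rationality of some moduli spaces of plane curves}, Compositio Math. \textbf{67} (1988), 51--88

\end{thebibliography}
\end{document}
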